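\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}

\title{Replete and sober objects in the effective topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{scholium}[defn]{Scholium}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
  We settle how the replete objects of Hyland and Taylor, the smallest of the
  usual categories of predomains in synthetic domain theory, compare in the
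  effective topos with the two natural candidates for a concrete description.
  There are complete extensional objects which are not replete, and there are
  replete objects which are not sober. More is true: among the classes of
  computably enumerable sets, the replete ones form a complete coanalytic set.
  Hence repleteness has no Borel characterization and is not captured by
  orthogonality to countably many morphisms. We also show that no countable
  ordinal bounds the number of steps in the construction of repletions by
  iterated equalizers.
\end{abstract}

\maketitle
\thispagestyle{empty}

\noindent
Synthetic domain theory treats domains as sets of a special kind inside a topos,
chosen in such a way that all maps between them are continuous. Its standard
model is the effective topos~\cite{hyland:effective-topos}, together with the
object~$\Sigma$ of semidecidable truth values. There is more than one
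reasonable choice for the special sets. Some choices are concrete, such as the
complete~$\Sigma$-spaces of Wesley Phoa~\cite{phoa} and the complete extensional
PERs of Peter Freyd, Philip Mulry, Giuseppe Rosolini and Dana Scott~\cite{fmrs}.
For a class~$\C$ of computably enumerable~(c.e.) sets, completeness means
\begin{quote}``the union of a computable increasing sequence of members of~$\C$
is a member of~$\C$''.\end{quote}
Martin Hyland~\cite{hyland:first-steps} and Paul Taylor~\cite{taylor:fixed-point}
proposed a canonical choice instead. They call an object~$X$ \emph{replete} if
\begin{quote}``maps into~$X$ extend uniquely along every morphism which~$\Sigma$
perceives as an isomorphism''.\end{quote}
Replete objects are complete and have excellent formal properties. Accounts of
these notions and their relatives can be found
in~\cite{longley-simpson,reus-streicher,oosten-simpson}.

The definition of repleteness refers to all morphisms of the topos, and it has
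been a problem since the beginnings of the subject to say in concrete terms
which objects satisfy it. For classes of c.e.\@ sets there are two obvious
candidates, the necessary condition of completeness and the sufficient condition
of \emph{sobriety} in Taylor's sense~\cite{taylor:sober}:
\[ \text{sober} \quad\Longrightarrow\quad \text{replete}
  \quad\Longrightarrow\quad \text{complete}. \]
As far as we know, it has not been decided for the effective topos whether
either implication can be reversed, or whether there is some other elementary
description.

We answer all three questions in the negative, by a single construction. In
Section~\ref{sect:trees} we associate to every tree~$T$ on the natural numbers a
complete class~$\C_T$ of c.e.\@ sets, and we show that~$\C_T$ is replete if and
only if~$T$ is well-founded. Already for a tree with three nodes, the
class~$\C_T$ is not sober. In Section~\ref{sect:coanalytic} we deduce that
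repleteness is a complete coanalytic property of classes. This determines its
complexity exactly, and it rules out every Borel description along with the two
candidates.

The closest earlier results concern topological models. Michael Makkai and
Giuseppe Rosolini showed that the category of directed complete partial orders
has non-replete objects~\cite{makkai-rosolini}, and Gary Gruenhage and Thomas
Streicher showed that quotients of countably based spaces are not closed under
topological sobrification~\cite{gruenhage-streicher}. In the effective topos,
maps into~$\Sigma$ are programs which can read the code of their argument, and
they need not be continuous for the Scott topology. This phenomenon goes back to
Richard Friedberg~\cite{friedberg}. Mathieu Hoyrup and Crist\'obal Rojas traced it
to the fact that an index bounds the complexity of the object it
describes~\cite{hoyrup-rojas}. Our construction plays their observation, which
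can be used to detect limit points, against the recursion theorem, which can be
used to hide them.

We reason externally, in classical set theory. We write~$W_e$ for the~$e$-th
c.e.\@ set, enumerated one element at a time in some standard way.

\section{Open subsets}

An \emph{assembly} is a set in which each element is equipped with a nonempty
set of natural numbers, its \emph{realizers}. A morphism of assemblies is a map
which is tracked on realizers by a partial computable function. An assembly is
\emph{modest} if distinct elements have no realizer in common. A \emph{point} of
an object~$A$ of the effective topos~$\Eff$ is a morphism~$1 \to A$; the points
of an assembly are its elements. We use the following standard
facts~\cite{hyland:effective-topos,oosten:realizability}.
\begin{enumerate}
\item The assemblies and the modest sets are both full reflective subcategories
and exponential ideals of~$\Eff$.
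\item Two morphisms from an arbitrary object into an assembly are equal if they
agree on points.
\item Any subset~$Y$ of an assembly~$X$ is an assembly, with the realizers
inherited from~$X$. A morphism~$A \to X$ factors through~$Y$ if and only if it
maps the points of~$A$ into~$Y$.
\end{enumerate}
Subsets of assemblies will always carry the inherited realizers.

The assembly~$\Sigma$ has two elements~$\top$ and~$\bot$, realized by the codes
of the terminating and of the nonterminating computations respectively. We
write~$\O(A) \defeq \Sigma^A$. For an assembly~$X$, the object~$\O(X)$ is the
modest set of open subsets in the following sense.

\begin{defn}A subset~$U$ of an assembly~$X$ is \emph{open} if and only if there
is a number~$e$ such that, for all~$x \in X$ and all realizers~$n$ of~$x$,
\[ x \in U \quad\Longleftrightarrow\quad n \in W_e. \]
The realizers of~$U$ are the numbers~$e$ with this property.
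\end{defn}

Nothing is demanded of~$W_e$ on numbers which do not realize an element. Thus an
open of~$X$ restricts to an open of any subset~$Y$, but~$Y$ may have further
opens. We identify opens with morphisms into~$\Sigma$ when convenient.

The assembly~$\O(\NN)$ consists of the c.e.\@ sets, realized by their indices.
By a \emph{class} we mean a subset of~$\O(\NN)$. Passing to partial
characteristic functions exhibits any class as an extensional PER in the sense
of~\cite{fmrs}. A sequence in an assembly is \emph{computable} if a realizer of
its~$k$-th term can be computed from~$k$.

\begin{defn}A class~$\C$ is \emph{complete} if and only if it contains the union
of every computable increasing sequence of its members.\end{defn}

The next lemma is the well-known part of the Rice--Shapiro theorem which
survives the passage to arbitrary subsets. We include the proof since we need
it at higher types.

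\begin{lemma}\label{lemma:rice-shapiro}
Let~$X$ be an assembly, let~$Y \subseteq \O(X)$ and let~$\Phi$ be an open
of~$Y$.
\begin{enumerate}
\item If~$V \subseteq V'$ are elements of~$Y$ and~$V \in \Phi$,
then~$V' \in \Phi$.
\item If~$(V_k)_k$ is a computable increasing sequence in~$Y$ whose union is an
element of~$\Phi$, then~$V_k \in \Phi$ for some~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}Let~$r$ realize~$\Phi$. For the first claim, let~$v$ and~$v'$
realize~$V$ and~$V'$. By the recursion theorem there is a number~$e$ such
that~$W_e = W_v$ if~$e \notin W_r$ and~$W_e = W_v \cup W_{v'}$ if~$e \in W_r$.
In the first case~$e$ would realize~$V \in \Phi$, which contradicts
$e \notin W_r$. Hence~$e \in W_r$ and~$e$ realizes~$V'$, so~$V' \in \Phi$.

For the second claim, let~$(v_k)_k$ be a computable sequence of realizers. By the
recursion theorem there is a number~$e$ such that
\[ W_e = W_{v_0} \cup \bigcup \{ W_{v_k} \mid
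  \text{$e$ does not enter~$W_r$ within~$k$ steps} \}. \]
If~$e \notin W_r$, then~$e$ realizes~$\bigcup_k V_k \in \Phi$, a contradiction.
Hence~$e \in W_r$. The displayed union is then finite, so~$e$ realizes one of
the~$V_k$, and this term belongs to~$\Phi$.
\end{proof}

\section{Replete objects}\label{sect:replete}

\begin{defn}A morphism~$f : A \to B$ of~$\Eff$ is \emph{equable} if and only
if~$\O(f) : \O(B) \to \O(A)$ is an isomorphism. An object~$X$ is \emph{replete}
if and only if, for any equable morphism~$f : A \to B$ and any
morphism~$g : A \to X$, there is exactly one morphism~$h : B \to X$ such
that~$h \circ f = g$.\end{defn}

Reading this definition internally yields the same notion. Indeed, being equable
is stable under change of base, and a morphism which is equable in a
slice~$\Eff/I$ is also equable in~$\Eff$, as one sees by taking the dependent
product over~$I$.

\begin{lemma}\label{lemma:closure}
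\begin{enumerate}
\item Any object of the form~$\O(C)$ is replete.
\item Let~$Y$ be a replete assembly. Any intersection of replete subsets of~$Y$
is replete.
\item Let~$\Phi$ and~$\Psi$ be opens of a replete assembly~$Y$. Then the
subset~$\{ y \in Y \mid y \in \Phi \Leftrightarrow y \in \Psi \}$ is replete.
\end{enumerate}
\end{lemma}

\begin{proof}The first claim follows from the natural
bijection~$\Hom(A,\O(C)) \cong \Hom(C,\O(A))$. For the other two,
let~$f : A \to B$ be equable, let~$g$ be a morphism from~$A$ to the subset in
question and let~$h : B \to Y$ be its unique extension. It suffices to show
that~$h$ maps the points of~$B$ into that subset. In the situation of~(2), the
morphism~$h$ factors through each of the given replete subsets, by uniqueness. In
the situation of~(3) we have~$\Phi \circ h \circ f = \Psi \circ h \circ f$ and
hence~$\Phi \circ h = \Psi \circ h$.
\end{proof}

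We will use the following criterion to prove that a class is replete.

\begin{prop}\label{prop:criterion}
Let~$\C$ be a class. Assume that every class~$\D \supsetneq \C$ has two distinct
opens with the same restriction to~$\C$. Then~$\C$ is replete.
\end{prop}

\begin{proof}Let~$f : A \to B$ be equable and let~$g : A \to \C$ be a morphism.
Let~$h : B \to \O(\NN)$ be the unique extension of~$g$, and let~$\D$ consist of
the members of~$\C$ and of the images under~$h$ of the points of~$B$. Then~$h$
factors through~$\D$. If two opens of~$\D$ agree on~$\C$, then their composites
with~$h \circ f$ are equal. So their composites with~$h$ are equal, and they
agree on all of~$\D$. The assumption implies~$\D = \C$.
\end{proof}

To prove that a class is not replete, we use the replete reflection.
Constructions of this reflection are given
in~\cite{hyland:first-steps,taylor:fixed-point,hyland-moggi,streicher}; we spell
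out the familiar one by iterated equalizers. Let~$X$ be an assembly and
let~$\eta : X \to \O(\O(X))$ be the canonical morphism, given
by~$\eta(x) = \{ U \in \O(X) \mid x \in U \}$. For any set~$Y$
with~$\eta[X] \subseteq Y \subseteq \O(\O(X))$ we put
\[ \partial Y \defeq \{ F \in Y \mid
  \text{for all opens~$\Phi$ of~$Y$: }
  F \in \Phi \Leftrightarrow \eta^{-1}[\Phi] \in F \}. \]
Then~$\eta[X] \subseteq \partial Y \subseteq Y$. The operator~$\partial$ is
monotone, since opens restrict to subsets.

\begin{defn}We set~$S_0(X) \defeq \O(\O(X))$,
$S_{\alpha+1}(X) \defeq \partial S_\alpha(X)$ and, for limit ordinals,
$S_\lambda(X) \defeq \bigcap_{\alpha < \lambda} S_\alpha(X)$. The eventual value
of this decreasing sequence is denoted by~$S_\infty(X)$. The \emph{height}
of~$X$ is the least ordinal~$\alpha$ such that~$S_\alpha(X) = S_\infty(X)$.
\end{defn}

The height is countable, because the modest set~$S_0(X)$ is. By monotonicity,
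$S_\infty(X)$ is the largest fixed point of~$\partial$. The first
stage~$S_1(X)$ is the equalizer of the two canonical
morphisms~$\O^2(X) \to \O^4(X)$, and~$X$ is called
\emph{sober}~\cite{taylor:sober} if~$\eta : X \to S_1(X)$ is an isomorphism.

\begin{prop}\label{prop:repletion}
For any assembly~$X$, the object~$S_\infty(X)$ is replete and the
morphism~$\eta : X \to S_\infty(X)$ is equable. A class~$\C$ is replete if and
only if~$S_\infty(\C) = \eta[\C]$, and it is sober if and only
if~$S_1(\C) = \eta[\C]$.
\end{prop}

\begin{proof}For any open~$\Phi$ of~$S_\alpha(X)$, the
set~$\{ F \in S_\alpha(X) \mid \eta^{-1}[\Phi] \in F \}$ is open as well. Hence
all stages are replete, by induction and Lemma~\ref{lemma:closure}.

Consider the morphism~$\O(X) \to \O(S_\infty(X))$ which sends~$U$
to~$\{ F \mid U \in F \}$. It is a section of~$\O(\eta)$ by the definition
of~$\eta$, and it is a retraction of~$\O(\eta)$
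because~$\partial S_\infty(X) = S_\infty(X)$. So~$\eta$ is equable.

For a class~$\C$, the morphism~$\eta : \C \to \eta[\C]$ is an isomorphism. Its
inverse sends~$F$ to the c.e.\@ set of those numbers~$n$ for
which~$\{ V \in \C \mid n \in V \} \in F$. This proves the claim about sobriety,
and it shows that~$\C$ is replete if~$S_\infty(\C) = \eta[\C]$. The converse
holds because an equable morphism between replete objects is an isomorphism.
\end{proof}

\section{Classes associated to trees}\label{sect:trees}

A \emph{tree} is a nonempty set of finite sequences of natural numbers which is
closed under initial segments. It is \emph{well-founded} if it has no infinite
branch. For a tree~$T$, let~$T^0$ be the set of those nodes which are not leaves,
let~$T^{\alpha+1}$ be the set of those nodes of~$T^\alpha$ which have a child
in~$T^\alpha$, and take intersections at limit ordinals.

We refer to arbitrary finite sequences of natural numbers as \emph{positions} and
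order them by the Kleene--Brouwer order: $t < s$ if and only if~$t$ properly
extends~$s$, or the two sequences differ at some place and~$t$ has the smaller
entry at the first such place. This is a decidable linear order whose greatest
element is the empty sequence. Its restriction to a well-founded tree is a
well-order~\cite[Section~2.G]{kechris}. The children~$s \cat n$ of a
position~$s$ increase with~$n$, and any infinite set of them is cofinal among
the positions below~$s$. In particular, there is no greatest position below~$s$.

We fix a computable bijection~$s \mapsto \#s$ from the set of positions to~$\NN$,
and a computable bijection~$\langle \cdot,\cdot \rangle : \NN^2 \to \NN$ which
is increasing in its second argument. For a
position~$s = (\langle i_1,k_1 \rangle, \ldots, \langle i_m,k_m \rangle)$ we
write~$\bar s \defeq (i_1,\ldots,i_m)$, and for a tree~$T$ we put
\[ T^* \defeq \{ s \mid \bar s \in T \}. \]
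This is a tree in which every node is either a leaf or has infinitely many
children. It is well-founded if~$T$ is.

A \emph{token at~$s$} is a pair~$(s,j)$ with~$0 \leq j \leq \#s$. We identify
the set of all tokens with~$\NN$ by a computable bijection. The following
diagonalization is modeled on Post's construction of a simple set~\cite{post}.

\begin{defn}A token at~$s$ is \emph{spoiled} if and only if, for
some~$e < \#s$, it is the first token at~$s$ to appear in the enumeration
of~$W_e$.\end{defn}

The set of spoiled tokens is c.e. Of the~$\#s + 1$ tokens at a position~$s$, at
most~$\#s$ are spoiled.

\begin{defn}Let~$V_{<s}$ be the set of all tokens at positions below~$s$, and
let~$V_{s,j} \defeq V_{<s} \cup \{ (s,j) \}$. The \emph{class associated to a
tree~$T$} is
\[ \C_T \defeq \{ V_{s,j} \mid
  \text{$s \in T^*$ and~$(s,j)$ is an unspoiled token} \}. \]
We call~$s$ the \emph{position} of the member~$V_{s,j}$.
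\end{defn}

Every node of~$T^*$ is the position of at least one member. A member is properly
contained in another if and only if its position is smaller. The main
properties of these classes are as follows.

\begin{prop}\label{prop:complete}
For any tree~$T$, every computable increasing sequence in~$\C_T$ is eventually
constant. In particular, $\C_T$ is complete.
\end{prop}

\begin{prop}\label{prop:well-founded}
If~$T$ is well-founded, then~$\C_T$ is replete.
\end{prop}

\begin{prop}\label{prop:surviving}
If~$T^\alpha$ is nonempty, then~$S_\alpha(\C_T) \neq \eta[\C_T]$.
\end{prop}

Before giving the proofs, we describe the mechanism. If~$s$ is an inner node
of~$T^*$, then the members with position below~$s$ form a directed family whose
union~$V_{<s}$ is missing from~$\C_T$. We cannot compute a cofinal sequence in
this family, as we cannot choose unspoiled tokens. We can nevertheless quantify
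over the unspoiled tokens at a given position. This is enough for the missing
union to show up as an element of~$\O(\O(\C_T))$.

Whether the operator~$\partial$ discards this element depends on the other
missing unions. An index of a member of~$\C_T$ confines its position to a
finite set. A program can therefore recognize~$V_{<s}$, by waiting until the
enumeration has passed all the positions below~$s$ which the index allows. But
this test breaks down as long as~$V_{<s}$ is the union of a computable sequence
of other missing unions which are still present. The missing unions are thus
removed from the leaves inwards, and those along an infinite branch are never
removed.

\begin{lemma}\label{lemma:basic}
Let~$T$ be a tree.
\begin{enumerate}
\item If~$W_e$ is a member of~$\C_T$ with position~$s$, then~$\#s \leq e$.
\item For~$s \in T^*$, let~$G_s$ be the set of those opens of~$\C_T$ which
contain all members with position~$s$. Then~$G_s$ is an open of~$\O(\C_T)$, and
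a realizer of~$G_s$ can be computed from~$s$.
\end{enumerate}
\end{lemma}

\begin{proof}If~$W_e = V_{s,j}$, then~$(s,j)$ is the only token at~$s$
in~$W_e$. It would be spoiled if~$e < \#s$. This proves the first claim.

For the second claim, let~$v(s,j)$ be an index of~$V_{s,j}$ computed from~$s$
and~$j$. An open with realizer~$e$ belongs to~$G_s$ if and only if, for each of
the finitely many~$j \leq \#s$, the token~$(s,j)$ is spoiled
or~$v(s,j) \in W_e$. This condition is c.e.\@ in~$e$ and~$s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Assume that~$(V_n)_n$ is a computable increasing sequence in~$\C_T$ which is not
eventually constant. For a position~$p$, let~$n(p)$ be the result of a search
for a number~$n$ such that~$V_n$ contains a token at a position above~$p$. This
defines a partial computable function. By the recursion theorem there is a
number~$e$ such that
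\[ W_e = V_0 \cup \bigcup
  \{ V_{n(p)} \mid \text{$\#p \leq e$ and~$n(p)$ is defined} \}. \]
The union is finite, so~$W_e$ is a term of the sequence. Let~$s$ be its
position. Then~$\#s \leq e$ by Lemma~\ref{lemma:basic}(1). Some later term is
strictly larger than~$W_e$, so~$n(s)$ is defined. Hence~$W_e$ contains a token
at a position above~$s$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:well-founded}]
We verify the hypothesis of Proposition~\ref{prop:criterion}. Assume for the sake
of contradiction that~$\D \supsetneq \C_T$ is a class whose opens are determined
by their restrictions to~$\C_T$. Recall that~$T^*$ is well-ordered.

We first determine the members of~$\D \setminus \C_T$. If~$U$ and~$U'$ are opens
of~$\D$ with~$U \cap \C_T \subseteq U'$, then~$U \subseteq U'$, since the
opens~$U \cup U'$ and~$U'$ have the same restriction. Consequently, if~$D$ is a
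finite set and~$E$ is a decidable set of tokens, and if the implication
``if~$V \supseteq D$, then~$V$ meets~$E$'' holds for all~$V \in \C_T$, then it
holds for all~$V \in \D$. Each of the following statements is a family of such
implications, holds for all~$V \in \C_T$, and therefore holds for
all~$V \in \D$.
\begin{enumerate}
\item[(a)] The set~$V$ is nonempty.
\item[(b)] If~$V$ contains a token at~$t$, then~$V_{<t} \subseteq V$.
\item[(c)] If~$V$ contains a spoiled token at~$t$, or two distinct tokens
at~$t$, then~$V$ contains a token at a position above~$t$.
\item[(d)] If~$V$ contains a token at~$t$, then~$V$ contains a token at the least
node~$u \in T^*$ with~$u \geq t$.
\end{enumerate}
The node in~(d) exists because~$T^*$ contains the greatest position. It need not
be computable from~$t$, since we transfer each implication separately.

Let~$V \in \D \setminus \C_T$, and let~$I$ be the set of positions at which~$V$
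contains a token. By~(a) and~(b), this is a nonempty initial segment of the
positions. If~$I$ had a greatest element~$t$, then~$t \in T^*$ by~(d),
and~$V = V_{t,j}$ for an unspoiled token~$(t,j)$ by~(b) and~(c), contrary
to~$V \notin \C_T$. So~$I$ has no greatest element. By~(b), the set~$V$ consists
of all tokens at positions in~$I$, and by~(d), the set~$I \cap T^*$ is cofinal
in~$I$.

The empty sequence is not in~$I$, so~$T^* \setminus I$ has a least element~$s$.
The set~$\{ t \in T^* \mid t < s \}$ equals~$I \cap T^*$; hence it is nonempty
and has no greatest element. It follows that~$s$ is not a leaf of~$T^*$.
Otherwise every~$t \in T^*$ below~$s = (s_1,\ldots,s_m)$ would have an initial
segment of the form~$(s_1,\ldots,s_{l-1},n)$ with~$l \leq m$ and~$n < s_l$. There
are only finitely many sequences of this form, and the greatest one which lies
in~$T^*$ would be the greatest node of~$T^*$ below~$s$. Thus~$s$ has infinitely
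many children in~$T^*$. They belong to~$I$ and are cofinal among the positions
below~$s$, whence~$V = V_{<s}$.

We have shown that every member of~$\D \setminus \C_T$ has the form~$V_{<s}$
with~$s \in T^*$. From now on, let~$s$ be the least node of~$T^*$ such
that~$V_{<s} \in \D \setminus \C_T$. We claim that
\[ U \defeq \{ V \in \D \mid V_{<s} \subseteq V \} \]
is an open of~$\D$. Let~$R$ be the c.e.\@ set of those numbers~$e$ such
that~$W_e$ contains a token whose position is above all of the finitely many
positions~$p$ with~$p < s$ and~$\#p \leq e$. If~$W_e \in U$, then~$e \in R$,
because there is no greatest position below~$s$. If~$W_e \in \D \setminus U$,
then the minimality of~$s$ implies that~$W_e$ is a member of~$\C_T$, and its
position~$p$ is below~$s$. By Lemma~\ref{lemma:basic}(1) we have~$\#p \leq e$.
As~$W_e$ contains no token at a position above~$p$, we obtain~$e \notin R$. This
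proves the claim.

The set~$U' \defeq \{ V \in \D \mid \text{$V$ contains a token at~$s$} \}$ is
open as well. Both~$U$ and~$U'$ restrict to the set of members of~$\C_T$ with
position at least~$s$. But~$V_{<s}$ belongs to~$U$ and not to~$U'$. This is the
desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surviving}]
We abbreviate~$S_\alpha \defeq S_\alpha(\C_T)$. For a position~$s$
with~$\bar s \in T^0$, let
\[ F_s \defeq \{ U \in \O(\C_T) \mid
  \text{$U$ contains a member with position below~$s$} \}. \]
Let~$i$ be any number such that~$\bar s \cat i \in T$, and
put~$s_k \defeq s \cat \langle i,k \rangle$. These nodes of~$T^*$ increase
with~$k$ and are cofinal among the positions below~$s$. We have
\[ F_s = \bigcup_k G_{s_k}. \]
Indeed, the inclusion ``$\supseteq$'' holds because every~$s_k$ is the position
of some member, and the inclusion ``$\subseteq$'' holds because opens are upward
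closed by Lemma~\ref{lemma:rice-shapiro}(1). By Lemma~\ref{lemma:basic}(2), the
set~$F_s$ is therefore an element of~$S_0$, and a realizer of it can be computed
from~$s$ and~$i$.

Next we check that~$F_s \notin \eta[\C_T]$. For a position~$t$, let~$U_t$ be the
open of those members which contain a token at~$t$, that is, whose position is
at least~$t$. Let~$V$ be a member with position~$p$. If~$p \geq s$, then~$U_s$
belongs to~$\eta(V)$ and not to~$F_s$. If~$p < s$, then~$p < s_k$ for some~$k$,
and~$U_{s_k}$ belongs to~$F_s$ and not to~$\eta(V)$.

It remains to prove, by induction on~$\alpha$, that
\[ \bar s \in T^\alpha \quad\Longrightarrow\quad F_s \in S_\alpha. \]
We have dealt with~$\alpha = 0$, and the limit case is immediate. So
let~$\bar s \in T^{\alpha+1}$. We choose~$i$ such
that~$\bar s \cat i \in T^\alpha$ and define the nodes~$s_k$ as above. By the
induction hypothesis, $F_s$ and all the~$F_{s_k}$ belong to~$S_\alpha$. The
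sequence~$(F_{s_k})_k$ is increasing and has union~$F_s$. It is also computable:
there is a number~$i'$ with~$\bar s \cat i \cat i' \in T$, and this single number
serves to compute realizers of all the~$F_{s_k}$.

Let~$\Phi$ be an open of~$S_\alpha$. We have to show that~$F_s \in \Phi$ if and
only if~$\eta^{-1}[\Phi] \in F_s$. To this end we apply
Lemma~\ref{lemma:rice-shapiro} to the subset~$S_\alpha$ of~$\O(\O(\C_T))$.

Assume~$F_s \in \Phi$. By part~(2) of that lemma, $F_{s_k} \in \Phi$ for
some~$k$. Let~$V$ be a member of~$\C_T$ with position~$s_k$. Since the opens
of~$\C_T$ are upward closed, $F_{s_k} \subseteq \eta(V)$. Since~$\Phi$ is upward
closed, $\eta(V) \in \Phi$. So~$\eta^{-1}[\Phi]$ contains a member with position
below~$s$, as required.

Conversely, assume that~$\eta^{-1}[\Phi]$ contains a member~$V$ with position
below~$s$. Then~$\eta(V) \in \Phi$ and~$\eta(V) \subseteq F_s$.
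Hence~$F_s \in \Phi$.
\end{proof}

\begin{thm}\label{thm:trees}
For any tree~$T$, the class~$\C_T$ is complete. It is replete if and only if~$T$
is well-founded.
\end{thm}

\begin{proof}In view of Propositions~\ref{prop:complete}
and~\ref{prop:well-founded}, it remains to consider a tree with an infinite
branch. The nodes of that branch belong to~$T^\alpha$ for all ordinals~$\alpha$.
Hence~$S_\infty(\C_T) \neq \eta[\C_T]$ by Proposition~\ref{prop:surviving},
and~$\C_T$ is not replete by Proposition~\ref{prop:repletion}.
\end{proof}

\begin{cor}\label{cor:separations}
In the effective topos:
\begin{enumerate}
\item There is a complete class which is not replete.
\item There is a replete class which is not sober.
\item For every countable ordinal~$\alpha$, there is a replete class of height
greater than~$\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}For~(1), take the tree of all finite sequences. For~(3), take a
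well-founded tree~$T$ with~$T^\alpha \neq \emptyset$; such a tree exists because
there are well-founded trees of every countable rank.
Then~$S_\alpha(\C_T) \neq \eta[\C_T] = S_\infty(\C_T)$. Claim~(2) is the
case~$\alpha = 1$, for which the tree~$\{ (), (0), (0,0) \}$ will do.
\end{proof}

\section{Repleteness as a coanalytic property}\label{sect:coanalytic}

There are countably many c.e.\@ sets, so the set of all classes is a Cantor space
when equipped with the product topology. Similarly, the trees form a closed
subspace of a Cantor space. We use the classical theorem that the set of
well-founded trees is complete coanalytic, and in particular not
Borel~\cite[Theorem~27.1]{kechris}.

\begin{thm}\label{thm:coanalytic}
The set of replete classes is complete coanalytic. The set of complete classes
and the set of sober classes are Borel.
\end{thm}

\begin{proof}The map~$T \mapsto \C_T$ is continuous, since the membership of a
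given c.e.\@ set in~$\C_T$ depends on at most one node of~$T$. By
Theorem~\ref{thm:trees}, it reduces well-foundedness to repleteness.

For the upper bounds, we describe a modest set~$X$ by the partial equivalence
relation~$\sim_X$ of realizing the same element. For a class~$\C$, the
relation~$\sim_\C$ depends continuously on~$\C$. The relation~$\sim_{\O(X)}$ is
defined from~$\sim_X$ by an arithmetical formula: $e \sim_{\O(X)} e'$ if and only
if~$n \in W_e \Leftrightarrow n' \in W_{e'}$ whenever~$n \sim_X n'$. We describe a
subset~$Y \subseteq \O(\O(\C))$ by the set of all realizers of its elements. The
maps~$\eta$ and~$\Phi \mapsto \eta^{-1}[\Phi]$ are tracked by computable
functions which depend neither on~$\C$ nor on~$Y$. Hence~$\eta[\C]$
and~$\partial Y$ are defined from~$\sim_\C$ and~$Y$ by fixed arithmetical
formulas.

By Proposition~\ref{prop:repletion}, and because~$S_\infty(\C)$ is the largest
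fixed point of~$\partial$, a class~$\C$ fails to be replete if and only if there
is a set~$Y$ such that
\[ \eta[\C] \subsetneq Y \subseteq \O(\O(\C)) \quad\text{and}\quad
  \partial Y = Y. \]
This is an analytic condition. Sobriety means~$\partial \O(\O(\C)) = \eta[\C]$,
which is arithmetical in~$\sim_\C$. So is completeness, directly by its
definition.
\end{proof}

An object~$X$ is \emph{orthogonal} to a morphism~$f : A \to B$
if~$X^f : X^B \to X^A$ is an isomorphism. In the axiomatic development of
synthetic domain theory, completeness is expressed as orthogonality to a single
morphism~\cite{longley-simpson,oosten-simpson}. Nothing of the kind is possible
for repleteness.

\begin{scholium}\label{scholium:undefinable}
Even among complete classes~$\C$, repleteness is not equivalent to any countable
conjunction of conditions of the following two kinds:
\begin{enumerate}
\item orthogonality to a fixed morphism of~$\Eff$;
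\item validity in~$\Eff$ of a fixed first-order sentence whose quantifiers range
over objects built from~$\C$, $\NN$ and~$\Sigma$ by products and exponentials,
and whose atomic formulas are equations between terms. The terms may involve
the inclusion~$\C \to \O(\NN)$ and constants for points of types which do not
mention~$\C$.
\end{enumerate}
\end{scholium}

\begin{proof}By Theorem~\ref{thm:trees} and the continuity of~$T \mapsto \C_T$,
it suffices to show that each of these conditions is Borel. The partial
equivalence relations of products and exponentials of modest sets are
arithmetical in those of the constituents. Hence the realizability of a sentence
as in~(2) is arithmetical in~$\sim_\C$, by induction on formulas.

For~(1), let~$f : A \to B$ be a morphism. Since the modest sets form a reflective
exponential ideal, we can replace~$A$ and~$B$ by their modest reflections without
changing~$\C^f$. The existence of an index tracking an inverse of~$\C^f$ is then
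arithmetical in~$\sim_\C$ and the fixed parameters~$\sim_A$ and~$\sim_B$.
\end{proof}

\begin{rem}These results do not depend on classes of high complexity. If~$T$ is
computable, then~$\C_T$ consists of the uniformly decidable sets~$V_{s,j}$,
where~$(s,j)$ ranges over the complement of a c.e.\@ set. This applies to the
examples in parts~(1) and~(2) of Corollary~\ref{cor:separations}.\end{rem}

\section{Conclusion}

For classes of c.e.\@ sets, repleteness lies strictly between sobriety and
completeness, and it differs in kind from both. Testing a class for repleteness
is exactly as hard as testing a tree for well-foundedness. The quantifier over all
equable morphisms in the definition can be traded for a quantifier over sets of
numbers or for a transfinite iteration, as in Section~\ref{sect:replete}, but it
cannot be eliminated.

We close with three comments on the scope of the argument.

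\begin{enumerate}
\item All proofs relativize to an oracle. The results therefore hold in each of
the toposes obtained from number realizability relative to a fixed set.

\item Lemma~\ref{lemma:basic}(1) uses that a realizer is a finite object which a
program can inspect as a whole. The proof of
Proposition~\ref{prop:well-founded} hence does not apply to function
realizability or to realizability over the graph model, and we make no claims
about those toposes.

\item The heights of replete classes are countable and unbounded
below~$\omega_1$. We have only given a lower bound for the height of an
individual class~$\C_T$, and we have not determined which ordinals occur as exact
heights.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{fmrs}
P.~Freyd, P.~Mulry, G.~Rosolini and D.~Scott.
Extensional PERs.
\emph{Inform. and Comput.} 98 (1992), 211--227.

\bibitem{friedberg}
R.~M.~Friedberg.
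Un contre-exemple relatif aux fonctionnelles r\'ecursives.
\emph{C. R. Acad. Sci. Paris} 247 (1958), 852--854.

\bibitem{gruenhage-streicher}
G.~Gruenhage and T.~Streicher.
Quotients of countably based spaces are not closed under sobrification.
\emph{Math. Structures Comput. Sci.} 16 (2006), 223--229.

\bibitem{hoyrup-rojas}
M.~Hoyrup and C.~Rojas.
On the information carried by programs about the objects they compute.
\emph{Theory Comput. Syst.} 61 (2017), 1214--1236.

\bibitem{hyland:effective-topos}
J.~M.~E.~Hyland.
The effective topos.
In: \emph{The L.~E.~J.~Brouwer Centenary Symposium}. North-Holland, 1982,
165--216.

\bibitem{hyland:first-steps}
J.~M.~E.~Hyland.
First steps in synthetic domain theory.
In: \emph{Category Theory (Como, 1990)}. Lecture Notes in Math. 1488. Springer,
1991, 131--156.

\bibitem{hyland-moggi}
J.~M.~E.~Hyland and E.~Moggi.
The $S$-replete construction.
In: \emph{Category Theory and Computer Science}. Lecture Notes in Comput. Sci.
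953. Springer, 1995, 96--116.

\bibitem{kechris}
A.~S.~Kechris.
\emph{Classical Descriptive Set Theory}.
Graduate Texts in Math. 156. Springer, 1995.

\bibitem{longley-simpson}
J.~R.~Longley and A.~K.~Simpson.
A uniform approach to domain theory in realizability models.
\emph{Math. Structures Comput. Sci.} 7 (1997), 469--505.

\bibitem{makkai-rosolini}
M.~Makkai and G.~Rosolini.
Studying repleteness in the category of cpos.
\emph{Electron. Notes Theor. Comput. Sci.} 6 (1997), 249--254.

\bibitem{oosten:realizability}
J.~van~Oosten.
\emph{Realizability: An Introduction to its Categorical Side}.
Elsevier, 2008.

\bibitem{oosten-simpson}
J.~van~Oosten and A.~K.~Simpson.
Axioms and (counter)examples in synthetic domain theory.
\emph{Ann. Pure Appl. Logic} 104 (2000), 233--278.

\bibitem{phoa}
W.~Phoa.
Effective domains and intrinsic structure.
In: \emph{Fifth Annual IEEE Symposium on Logic in Computer Science}. 1990,
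366--377.

\bibitem{post}
E.~L.~Post.
Recursively enumerable sets of positive integers and their decision problems.
\emph{Bull. Amer. Math. Soc.} 50 (1944), 284--316.

\bibitem{reus-streicher}
B.~Reus and T.~Streicher.
General synthetic domain theory -- a logical approach.
\emph{Math. Structures Comput. Sci.} 9 (1999), 177--223.

\bibitem{streicher}
T.~Streicher.
Inductive construction of repletion.
\emph{Appl. Categ. Structures} 7 (1999), 185--207.

\bibitem{taylor:fixed-point}
P.~Taylor.
The fixed point property in synthetic domain theory.
In: \emph{Sixth Annual IEEE Symposium on Logic in Computer Science}. 1991,
152--160.

\bibitem{taylor:sober}
P.~Taylor.
Sober spaces and continuations.
\emph{Theory Appl. Categ.} 10 (2002), 248--299.

\end{thebibliography}

\end{document}
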